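\documentclass[a4paper, leqno, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\GU}{GU}

\begin{document}

\title{Automorphism Groups of Galois Modular Curves in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a normal congruence subgroup of $\PSL_2(\ZZ)$ whose modular curve has genus at least~$2$. We determine the automorphism group of this curve in every characteristic $p$ not dividing the level. It equals $\PSL_2(\ZZ)/\Gamma$ with exactly twelve exceptions, which occur in characteristics $3$, $5$, $7$ and $11$. Among the curves $X(N)$, the exceptions are $X(7)$ and $X(11)$ in characteristic~$3$. The proof combines higher ramification groups with the Hodge index theorem, applied to the conjugates of a Frobenius morphism.
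\end{abstract}

\section{Introduction}

Let $\Gamma$ be a normal congruence subgroup of $\PSL_2(\ZZ)$ of level $N$, and let $k$ be an algebraically closed field whose characteristic $p$ does not divide $N$. The modular curve $X$ over $k$ attached to $\Gamma$ is a Galois cover of the $j$-line with group $G=\PSL_2(\ZZ)/\Gamma$. The curves $X(N)$ are of this kind, and so is the Galois closure over the $j$-line of any modular curve. The genus of $X$ is at least $2$ precisely when $N\ge 7$. In that case $\Aut(X)$ is finite, and the problem is to decide when it is larger than $G$.

In characteristic $0$ it never is; see \cite{BKX} for the curves $X(N)$ and for the history of the question. In positive characteristic, wild ramification allows further automorphisms. The Klein quartic $X(7)$ becomes the Hermitian quartic in characteristic $3$, see \cite{Elk}. Adler \cite{Adl} discovered that the Mathieu group $M_{11}$ acts on $X(11)$ in characteristic $3$, and Rajan \cite{Raj} proved that it is the full automorphism group.

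Subsequent work has concentrated on the curves $X(N)$. For prime $N$, Ritzenthaler \cite{Rit} treated ordinary reductions and small levels, and Bending, Camina and Guralnick \cite{BCG} showed that $\Aut(X(N))=G$ if $p>3$. In \cite[Section~3]{GGHZ} the equality $\Aut(X(N))=G$ is quoted from a further paper and is applied, in arbitrary characteristic, to levels with at least two odd prime factors. We have not seen that paper, which may cover other levels as well, and we do not use it. Related results are due to Kontogeorgis and Yang \cite{KY} for hyperelliptic curves $X_0(N)$ in characteristic $p$, and to Dose, Lido and Mercuri \cite{DLM} for general modular curves in characteristic $0$.

Here we solve the problem for all normal congruence subgroups and all $p\nmid N$. Two families of subgroups enter the answer. For $M=4$ or $5$ and a divisor $d$ of the number of cusps of $X(M)\cong\PP^1$, the group $\Gamma_{M,d}$ defines the cyclic cover of $X(M)$ of degree $d$ which has the same local monodromy at all cusps. The group $\Phi_d$ defines the Fermat curve of degree $d$ as a cover of $X(2)$. Precise definitions are given in Section~\ref{appendix}.

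\begin{theorem}\label{main}
Let $N\ge7$ and $p\nmid N$. Then $\Aut(X)=G$, unless $(p,\Gamma)$ is one of the twelve pairs in the following table. For these pairs, $X$ and $\Aut(X)$ are as listed.
\[
\begin{array}{c|l|c|c|l|l}
p & \Gamma & N & |G| & X & \Aut(X)\\ \hline
3 & \Gamma(7) & 7 & 168 & x^4+y^4+z^4=0 & \PGU_3(3)\\
3 & \Phi_4 & 8 & 96 & x^4+y^4+z^4=0 & \PGU_3(3)\\
3 & \Gamma(11) & 11 & 660 & X(11) & M_{11}\\
5 & \Gamma_{4,d},\ d=2,3 & 4d & 24d & x^5-x=y^d & (\ZZ/d).\PGL_2(5)\\
5 & \Gamma_{4,6} & 24 & 144 & x^5-x=y^6 & \PGU_3(5)\\
7 & \Phi_8 & 16 & 384 & x^8+y^8+z^8=0 & \PGU_3(7)\\
11 & \Gamma_{5,d},\ d=2,3,4,6 & 5d & 60d & x^{11}-x=y^d & (\ZZ/d).\PGL_2(11)\\
11 & \Gamma_{5,12} & 60 & 720 & x^{11}-x=y^{12} & \PGU_3(11)
\end{array}
\]
\end{theorem}

\begin{cor}
For $N\ge7$ and $p\nmid N$ we have $\Aut(X(N))=\SL_2(\ZZ/N)/\{\pm1\}$ if and only if $(p,N)$ is neither $(3,7)$ nor $(3,11)$.
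\end{cor}

Section~\ref{tools} provides our two tools. The first is a Frobenius morphism $F$ of degree $p^2$ which commutes with $G$ and fixes all supersingular points; it goes back to Ihara, see \cite{Iha}. As $F$ has many fixed points, the Hodge index theorem on $X\times X$ limits the number of its conjugates under $\Aut(X)$, see Proposition~\ref{hodge}. This is a variant of the classical proof of Weil's bound. Hallouin and Perret \cite{HP} apply the same positivity to the powers of Frobenius, and Gunby, Smith and Yuan \cite[Theorem~3.10]{GSY} show by other means that automorphisms of maximal curves commute with Frobenius. The second tool is the reduction to one wild and at most one tame branch point, familiar from the work of Stichtenoth \cite{Sti} and Nakajima \cite{Nak}, see Proposition~\ref{orbit}.

Section~\ref{tame} treats the case $p\ge5$, in which $G$ acts tamely, and Section~\ref{wild} treats $p=2$ and $p=3$. In both we first show that, apart from the exceptions, the centralizer of $F$ is $G$. The number of conjugates of $F$ is then $[\Aut(X):G]$. If this index is not $1$, the ramification groups force it to violate Proposition~\ref{hodge}. Our arguments do not use the classification of finite simple groups.

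The appendix, Section~\ref{appendix}, contains the facts on normal congruence subgroups that we need and verifies the twelve exceptions. It is independent of Sections~\ref{tools}--\ref{wild}. Theorem~\ref{main} is the combination of Theorem~\ref{tamethm}, Theorem~\ref{wildthm} and Proposition~\ref{occur}.

\medskip

{\bf Notations.} We write $\Gamma(N)$ for the kernel of $\PSL_2(\ZZ)\to\SL_2(\ZZ/N)/\{\pm1\}$ and put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The group $\PSL_2(\ZZ)\cong \ZZ/2*\ZZ/3$ is generated by the conjugates of $T$. By Wohlfahrt's theorem \cite{Woh}, the level $N$ of $\Gamma$ is the order of $T$ in $G$. We always assume that $N\ge7$, $p>0$ and $p\nmid N$; in particular $G$ is not abelian. The curve $X(N)$ over $k$ is the smooth compactification of the moduli curve of triples $(E,P_1,P_2)$, where $P_1,P_2$ is a basis of $E[N]$ with a fixed Weil pairing. The curve $X$ is its quotient by $\Gamma/\Gamma(N)$.

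Let $g$ be the genus of $X$, let $C$ be its set of cusps and let $S$ be its set of supersingular points. We put
\[n=|G|,\qquad c=|C|,\qquad \chi=\frac16-\frac1N,\]
and call $\nu(B)=|B|/n$ the {\em mass} of a finite subset $B$ of $X$. The map $X(N)\to X$ is \'etale (Lemma~\ref{etale}). Hence $X$ inherits the following standard properties of $X(N)$, see \cite{Igu} and \cite{KM}. The cusps form one $G$-orbit, with cyclic stabilizers of order $N$, and
\begin{equation}\label{basic}
2g-2=n\chi=\frac n6-c,\qquad \nu(C)=\frac1N,\qquad \nu(S)=\frac{p-1}{12}.
\end{equation}
If $p\ge5$, the other non-free $G$-orbits lie over $j=1728$ and $j=0$ and have stabilizers of order $2$ and $3$. If $p\le3$, the only other non-free orbit is $S$; its stabilizers are $A_4$ for $p=2$ and $S_3$ for $p=3$, and their second ramification groups are trivial. Since $G$ is not cyclic, we have $c\ge2$ and $n=12(g-1)+6c\ge24$. In particular $G$ has no fixed point on $X$.

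\section{Frobenius and Ramification}\label{tools}

In this section $p$ is arbitrary. We first construct $F$ and bound the number of its conjugates. We then describe the ramification of a group of automorphisms that properly contains $G$.

\begin{prop}\label{frob}
There is a purely inseparable $k$-morphism $F:X\to X$ of degree $p^2$ which commutes with $G$ and fixes every point of $S$. If an automorphism $w$ commutes with $F$ and fixes a point $P\in\Fix(F)$, then $w$ acts on the cotangent space at $P$ by a $(p^2-1)^{\rm th}$ root of unity.
\end{prop}

\begin{proof}
Choose $a\in\ZZ$ with $ap\equiv1 \bmod N$, and let ${\rm Fr}:E\to E^{(p^2)}$ be the relative Frobenius. The rule
\[(E,P_1,P_2)\mapsto (E^{(p^2)},\,a\,{\rm Fr}(P_1),\,a\,{\rm Fr}(P_2))\]
preserves the Weil pairing. It defines an endomorphism of $X(N)$, namely the relative $p^2$-Frobenius followed by an isomorphism. This endomorphism commutes with $\SL_2(\ZZ/N)$ and so descends to $X$. If $E$ is supersingular, then $[p]=\iota\circ{\rm Fr}$ for an isomorphism $\iota:E^{(p^2)}\to E$, and $\iota(a\,{\rm Fr}(P_i))=P_i$. Hence $S\subseteq\Fix(F)$.

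Let $t$ be a local parameter at $P$ and write $w^*t=\lambda t+\cdots$. As $F^*t$ vanishes to order $p^2$, the equation $wF=Fw$ gives $\lambda^{p^2}=\lambda$.
\end{proof}

Let $Z\supseteq G$ be the centralizer of $F$ in $\Aut(X)$, let $J=[\Aut(X):Z]$, and let $F=F_1,\dots,F_J$ be the conjugates of $F$. The set $\Fix(F)$ is $Z$-stable. We put
\[\rho=\sum_{i=2}^J|\Fix(F)\cap\Fix(F_i)|,\qquad \tau=\frac{|S|-p^2-1}{2p}.\]
By (\ref{basic}) we have
\begin{equation}\label{tau}
2p\tau=(p-1)\Bigl(g-1+\frac c2\Bigr)-p^2-1 .
\end{equation}

\begin{prop}\label{hodge}
\begin{enumerate}
\item[(a)] $|\Fix(F)|\le (p+1)^2+p(2g-2)$.
\item[(b)] $\rho\le 2g-2+2J$.
\item[(c)] If $\tau\ge0$, then $\tau^2\le g+g(g-1)/J$.
\end{enumerate}
\end{prop}

\begin{proof}
For divisors $D,D'$ on $X\times X$ of bidegrees $(a,b)$ and $(a',b')$ put
\[\langle D,D'\rangle=ab'+a'b-D\cdot D'.\]
This form is positive semi-definite \cite[Exercise~V.1.9]{Har}. Let $[f]$ denote the graph of $f:X\to X$. Its self-intersection is $(2-2g)\deg f$, so $\langle[f],[f]\rangle=2g\deg f$. Moreover
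\[\langle[F_i],[{\rm id}]\rangle\le p^2+1-|\Fix(F)|\le-2p\tau .\]
The Cauchy--Schwarz inequality now gives (a), which is Weil's bound.

Let $i\ne l$ and suppose $F_i(P)=F_l(P)=P$. For a local parameter $t$ at $P$, both $F_i^*t$ and $F_l^*t$ vanish to order $p^2$. So the two graphs meet at $(P,P)$ with multiplicity at least $p^2$. As $\Aut(X)$ permutes the $F_i$ transitively, the divisor $D=\sum_i[F_i]$ satisfies
\[0\le\langle D,D\rangle\le Jp^2\bigl(2g+2(J-1)-\rho\bigr).\]
This is (b). If $\tau\ge0$, then
\[(2pJ\tau)^2\le\langle D,[{\rm id}]\rangle^2\le 2g\cdot Jp^2(2g-2+2J),\]
which is (c).
\end{proof}

Let $I$ be a subgroup of $\Aut(X)$ fixing a point $P$, with ramification groups $I=I_0\supseteq I_1\supseteq\cdots$ in the lower numbering. We put
\[q=|I_1|,\qquad h=|I/I_1|,\qquad \sigma=\sum_{i\ge1}(|I_i|-1).\]
Thus $q$ is a power of $p$, the integer $h$ is prime to $p$, and the different exponent at $P$ is $hq-1+\sigma$. If $g'$ is the genus of $X/I_1$, the Riemann--Hurwitz formula reads
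\begin{equation}\label{RH}
2g=(\sigma-q+1)+2qg'+R,
\end{equation}
where $R$ is the contribution of the points other than $P$. An $I_1$-orbit with stabilizers of order $p^i$ contributes at least $2q(1-p^{-i})$. So either $R=0$ or $R\ge2q(1-1/p)$.

\begin{lemma}\label{local}
Both $h$ and $p-1$ divide $\sigma$, and $0\le\sigma-q+1\le2g$. If $I_2\ne I_1$, then $h$ divides $|I_1/I_2|-1$ and $p(p-1)$ divides $\sigma-q+1$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{jumps}
\sigma=\sum_{i\ge1}i\,(|I_i|-|I_{i+1}|),\qquad
\sigma-q+1=\sum_{i\ge2}(i-1)(|I_i|-|I_{i+1}|).
\end{equation}
By \cite[IV, Proposition~9]{Ser}, the group $I_i/I_{i+1}$ embeds in $k$ as an additive subgroup that is stable under the $i^{\rm th}$ powers of the $h^{\rm th}$ roots of unity. Hence $h$ divides $i(|I_i/I_{i+1}|-1)$. By \cite[IV, Proposition~11]{Ser}, the integers $i\ge1$ with $I_i\ne I_{i+1}$ are congruent to each other modulo $p$. All assertions now follow from (\ref{RH}) and (\ref{jumps}).
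\end{proof}

We call an orbit {\em wild} if $p$ divides the order of its stabilizers.

\begin{prop}\label{orbit}
Let $G\subsetneq A\subseteq\Aut(X)$ and $m=[A:G]$. Then $A$ has exactly one wild orbit $\Omega$ and at most one further non-free orbit. Let $e$ be the order of the stabilizers of the latter, with $e=1$ if there is none. Let $\nu=\nu(\Omega)$, and let $h,q,\sigma$ belong to the stabilizer $I$ of a point of $\Omega$. Then
\begin{equation}\label{key}
m=hq\nu,\qquad \frac me=(\sigma-1)\nu-\chi .
\end{equation}
Every $A$-orbit other than $\Omega$ has mass $m/e$ or $m$. Furthermore $N\mid h$ if $C\subseteq\Omega$, and $N\mid e$ otherwise.
\end{prop}

\begin{proof}
The curve $X/A$ is rational. For each of its branch points $y$, let $\delta_y$ be the different exponent divided by the ramification index. Then
\[\chi/m=-2+\sum_y\delta_y .\]
We have $\delta_y\ge1$ if $y$ is wild, and $\delta_y=1-1/e_y\ge1/2$ if $y$ is tame of index $e_y$.

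Suppose that all branch points are tame. The image of $C$ contributes at least $1-1/N$ and less than $1$. The other points therefore contribute more than $1$ in total, and hence at least $1/2+2/3$. This gives $\chi/m\ge\chi$, which is absurd.

So there is a wild orbit $\Omega$; if $p\le3$, we choose the one containing $S$. We claim that $(\sigma-1)\nu\ge1/6$.
\begin{itemize}
\item If $p=2$, then $\sigma\ge3$ and $\nu\ge1/12$.
\item If $p=3$, then $\sigma\ge2$ and $\nu\ge1/6$.
\item If $p\ge5$ and $\Omega\ne C$, then $\sigma\ge4$ and $\nu\ge1/3$.
\item If $\Omega=C$, then $N\mid h\mid\sigma$ and $\nu=1/N$.
\end{itemize}
The image of $\Omega$ contributes $1+(\sigma-1)\nu/m$. The remaining branch points thus contribute $1-((\sigma-1)\nu-\chi)/m<1$. So there is at most one of them, it is tame, and (\ref{key}) holds. The last two assertions are clear.
\end{proof}

From now on, whenever a group $A$ is given, we use the notation of Proposition~\ref{orbit} for it.

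\section{The Tame Case}\label{tame}

In this section $p\ge5$. For $d\ge2$ prime to $p$, let $Y_d$ be the smooth projective curve given by $x^p-x=y^d$. Its genus is $(d-1)(p-1)/2$.

\begin{theorem}\label{tamethm}
If $\Aut(X)\ne G$, then either $p=5$ and $\Gamma=\Gamma_{4,d}$ with $d\in\{2,3,6\}$, or $p=7$ and $\Gamma=\Phi_8$, or $p=11$ and $\Gamma=\Gamma_{5,d}$ with $d\in\{2,3,4,6,12\}$.
\end{theorem}

\begin{proof}
If $X$ is one of the curves $Y_d$, this follows from Proposition~\ref{special} below. We assume that it is not, and show that $\Aut(X)=G$. Under this assumption, every group $A\supsetneq G$ falls under case (a) or case (b) of Proposition~\ref{cases} below.

We first prove that $Z=G$. Suppose not, and take $A=Z$.

In case (a) we have $p\equiv2\bmod3$, so the points over $j=0$ are supersingular. Their $A$-orbit is not free, has mass $m/e=q/6$, and lies in $\Fix(F)$. Proposition~\ref{hodge}(a) gives
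\[\frac{pn}6\le\frac{qn}6\le(p+1)^2+p\Bigl(\frac n6-c\Bigr).\]
Hence $c\le p+2$, a contradiction.

In case (b) we have $n>12(g-1)>(p+1)^2$. By Proposition~\ref{hodge}(a), the mass of $\Fix(F)$ is therefore less than $1+p/6<q/3<m/e$. Hence $\Fix(F)=\Omega$. By Proposition~\ref{frob} it follows that $h\mid p^2-1$ and $\nu\ge(p-1)/12$. So $0<\theta<2/(p-1)$, where $\theta=\chi/\nu$. The integer
\[e'=\frac{p^2-1}{h}\,e=\frac{p^2-1}{1+\theta}\]
thus satisfies $(p-1)^2<e'<p^2-1$. From $e'\sigma=(p^2-1)(q+1)$ and $\sigma\equiv-1\bmod p$ we get $e'\equiv1\bmod p$. Hence $e'=p^2-p+1$ and $\theta=(p-2)/(p^2-p+1)$. As $|\Omega|=(2g-2)/\theta$, Proposition~\ref{hodge}(a) becomes
\[(2g-2)\,\frac{p+1}{p-2}\le(p+1)^2 .\]
This means $2g\le p(p-1)$, again a contradiction. So $Z=G$.

Now suppose that $\Aut(X)\ne G$ and take $A=\Aut(X)$. Then $J=m$.

In case (a), each of the $n/3$ points over $j=0$ is fixed by $F$, and its stabilizers in $A$ and in $Z=G$ have orders $e$ and $3$. So it is fixed by at least $e/3$ conjugates of $F$. Proposition~\ref{hodge}(b) gives
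\[\Bigl(\frac e3-1\Bigr)\frac n3\le\rho\le\frac n6-c+\frac{eq}3<\frac n6+\Bigl(\frac e3-1\Bigr)c .\]
Dividing by $c=n/N$ we obtain $(e/3-1)(N/3-1)<N/6$. As $e\ge6$, this forces $N<6$, a contradiction.

In case (b) we have $p\le g/4$, $g\ge20$ and $J\ge75$. By (\ref{tau}) and $c\ge2$,
\[\tau\ge\frac{p-1}{2p}(g-p-1)-\frac1p\ge\frac{3(g-2)}{10}.\]
Proposition~\ref{hodge}(c) now yields $23g^2-404g+108\le0$, which is false for $g\ge20$.
\end{proof}

\begin{prop}\label{cases}
Suppose that $X$ is not isomorphic to any $Y_d$. Let $G\subsetneq A\subseteq\Aut(X)$ and put $\theta=\chi/\nu=(2g-2)/|\Omega|$. Then
\begin{equation}\label{muone}
h=(1+\theta)e,\qquad\sigma=(1+\theta)(q+1),
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega=C$, \ $q\equiv5\bmod6$, \ $6\mid e$, \ $m=eq/6$, \ and $c>\max(q,p+2)$.
\item[(b)] $\Omega\ne C$, \ $q\ge p^2$, \ $\sigma\equiv-1\bmod p$, \ $m/e>q/3$, \ $m\ge3q$, \ and $g\ge p(p-1)$.
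\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{key}) we have $hq/e=\sigma-1-\theta$. Since $h\mid\sigma$, the number
\[\mu=\frac{(1+\theta)e}{h}=e\,\frac\sigma h-q\]
is a positive integer, and
\begin{equation}\label{mu}
e\mid q+\mu,\qquad \sigma=(1+\theta)\Bigl(1+\frac q\mu\Bigr).
\end{equation}
The equations (\ref{muone}) say that $\mu=1$.

Suppose first that $\Omega=C$. Then $1+\theta=N/6$ and $N\mid\sigma$, so $1+q/\mu=6\sigma/N$ is an integer divisible by $6$. As $6h\mu=eN$ is prime to $p$, we get $\mu=1$ and $q\equiv5\bmod6$. Moreover $m/e=(1+\theta)q\nu=q/6$. The points over $j=0$ and $j=1728$ lie in the tame non-free orbit, so $6\mid e$. Lemma~\ref{local} gives
\[\theta(q+1)=\sigma-q-1\le2g-2=\theta c,\]
so $q<c$.

Assume that $c\le p+2$. Then $q=p$, and $c$ is $p+1$ or $p+2$. If $c=p+2$, then $I_1$ fixes a second cusp, so $R\ge p-1+\sigma$ in (\ref{RH}). This gives $\theta(p+2)\ge2\sigma-2=2\theta(p+1)+2p$, which is false. If $c=p+1$, then $2g=\sigma-p+1=(d-1)(p-1)$, where
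\[d=\frac{\sigma}{p-1}=\frac{N(p+1)}{6(p-1)}<N\le h\]
is the ramification jump of $I_1$. Lemma~\ref{AS} below then shows that $X\cong Y_d$, contrary to our assumption. This proves (a).

Now suppose that $\Omega\ne C$. Then $\nu\ge1/3$, so
\begin{equation}\label{theta}
\theta\le3\chi<\tfrac12 .
\end{equation}
Assume that $\mu\ge2$. Then $q-1\le\sigma<\frac32(1+q/2)$ by (\ref{mu}). This forces $q=p\in\{5,7\}$ and, because $p-1\mid\sigma$, also $\sigma=q-1$. If $\mu\ge3$ we would have $\sigma<(q+3)/2\le q-1$; so $\mu=2$. As $h\le\sigma<N$, we have $N\mid e\mid q+2$, and hence $N=q+2$. Now (\ref{mu}) gives $\theta=(N-6)/N=6\chi$, contradicting (\ref{theta}). Thus $\mu=1$ and
\[q+1<\sigma<\tfrac32(q+1).\]
In particular $I_2\ne1$. Assume that $I_2=I_1$. Then $\sigma\ge2(q-1)$, which forces $q=5$, $\sigma=8$ and $\theta=1/3$. As $h\mid8$ and $e\mid6$, we get $N=8$, and (\ref{theta}) is again violated.

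So $1\ne I_2\ne I_1$. Hence $q\ge p^2$, and by Lemma~\ref{local} the number $\sigma-q+1$ is a positive multiple of $p(p-1)$. In particular $\sigma\equiv-1\bmod p$. Next, $m/e=(1+\theta)q\nu>q/3$. Since $h>e$ and $N$ divides $h$ or $e$, we have $h\ge7$ and so $m\ge7q/3$. The denominator of $\nu$ divides $6N$, so $q\mid m$. Hence $m\ge3q$.

Finally assume that $g<p(p-1)$. Each of the terms $2qg'$ and $R$ in (\ref{RH}) is zero or at least $2p(p-1)$. Therefore $2g=\sigma-q+1=p(p-1)$. All positive jumps are congruent to $1$ modulo $p$, so (\ref{jumps}) shows that $I_2$ has order $p$ and jump $p+1$. We also have $\theta(q+1)=(p+1)(p-2)$. By (\ref{theta}) this excludes $q=p^2$, so $q\ge p^3$ and $1/\theta>p+1$. As $e\theta=h-e\ge1$, we obtain $h>p+1$. Lemma~\ref{AS} now gives $X\cong Y_{p+1}$, contrary to our assumption. This proves (b).
\end{proof}

\begin{lemma}\label{AS}
Let $U$ be a normal subgroup of $I$ of order $p$ with $U\subseteq I_d$ and $U\not\subseteq I_{d+1}$. If $2g=(d-1)(p-1)$ and $h>d$, then $X\cong Y_d$.
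\end{lemma}

\begin{proof}
Formula (\ref{RH}), applied to $U$, shows that $X/U\cong\PP^1$ and that $X\to X/U$ has a single branch point. An element of order $h$ in $I$ acts faithfully on $X/U$ and fixes this point. We choose a coordinate $y$ such that the branch point is $\infty$ and the element acts by $y\mapsto\lambda y$. The cover is given by $x^p-x=f(y)$, where $f$ is a polynomial of degree $d$ none of whose exponents is divisible by $p$. This polynomial is unique up to a factor in $\FF_p^\times$. Hence $f(\lambda y)=\lambda^df(y)$. Since $\lambda$ has order $h>d$, the polynomial $f$ is a monomial.
\end{proof}

We will use the following theorem of Stichtenoth \cite[Part~II]{Sti}; see also \cite[Chapter~12]{HKT}. If $d\nmid p+1$, then $\Aut(Y_d)$ fixes the point at infinity. If $d$ is a proper divisor of $p+1$, then the maps $y\mapsto\lambda y$ with $\lambda^d=1$ form a normal subgroup of $\Aut(Y_d)$ with quotient $\PGL_2(p)$. The curve $Y_{p+1}$ is the Hermitian plane curve, and its automorphism group is $\PGU_3(p)$.

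\begin{prop}\label{special}
If $X\cong Y_d$, then $d\mid p+1$, and $(p,\Gamma)$ is $(5,\Gamma_{4,d})$, $(11,\Gamma_{5,d})$ or $(7,\Phi_8)$.
\end{prop}

\begin{proof}
As $G$ has no fixed point, $d$ divides $p+1$. Consider the following condition, which holds if $d<p+1$.
\begin{enumerate}
\item[$(*)$] $G$ normalizes a cyclic group $K\subseteq\Aut(X)$ of order $d$ which has exactly $p+1$ fixed points and for which $X/K\cong\PP^1$.
\end{enumerate}

Suppose that $(*)$ holds. Since $2g\ge p-1$ and $c\ge2$, we have $n=12(g-1)+6c\ge6(p-1)$. So every $G$-orbit other than $C$ has at least $n/3>p+1$ points. Hence $C$ is the set of fixed points of $K$. Thus $c=p+1$ and $n=6d(p-1)$.

The group $\bar G=G/(G\cap K)$ is a subgroup of $\PGL_2(k)$ whose order is prime to $p$ and divisible by $6(p-1)$. It is therefore cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Cyclic and dihedral quotients of $\ZZ/2*\ZZ/3$ have order at most $6$. So $(p,\bar G)$ is $(5,S_4)$ or $(11,A_5)$, and $K\subseteq G$. We get $N=n/c=Md$ with $M=4$ or $M=5$, respectively. Since $K$ fixes the cusps, $K=\langle T^M\rangle$. As $\Gamma(M)$ is the normal closure of $T^M$ and has index $|\bar G|$, it is the preimage of $K$. Lemma~\ref{cyclic} now shows that $\Gamma=\Gamma_{M,d}$.

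It remains to consider $d=p+1$. An element of order $p$ of $\PGU_3(p)$ fixes one of the $p^3+1$ points of the Hermitian curve over $\FF_{p^2}$. As $G$ acts tamely, it follows that $p\nmid n$. So the preimage of $G$ in $\GU_3(p)$ has order prime to $p$, and its representation on $k^3$ is semisimple and lifts to characteristic $0$. There are three possibilities.

If the representation is reducible, then $G$, being non-abelian, fixes exactly one point of $\PP^2$. This point is $\FF_{p^2}$-rational and does not lie on $X$. The homologies in $\PGU_3(p)$ with this centre form a group $K$ as in $(*)$.

If it is primitive, then $G$ is $A_5$, $A_6$, $\PSL_2(7)$ or a subgroup of the Hessian group $\FF_3^2\rtimes\SL_2(3)$, see \cite{Bli}. Only $\PSL_2(7)$ contains an element of order at least $7$. But $N=7$ and $n=168$ give $g=3$, whereas $g=p(p-1)/2\ge10$.

Otherwise $G$ permutes the vertices of a triangle transitively. The kernel of this action is non-trivial, since $n>6$. By transitivity, its preimage acts on $k^3$ through three distinct characters. The centralizer of this preimage is therefore a maximal torus of the unitary group, and it is normalized by $G$. The normalizers in $\PGU_3(p)$ of the three types of maximal tori have orders $6(p+1)^2$, $2(p^2-1)$ and $3(p^2-p+1)$. Since
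\[n>12(g-1)=6(p+1)(p-2)\ge3(p+1)^2,\]
we conclude that $G\cong(\ZZ/(p+1))^2\rtimes S_3$. The only normal subgroup of $\PSL_2(\ZZ)$ with quotient $S_3$ is $\Gamma(2)$. Hence $\Gamma=\Phi_{p+1}$. This is a congruence subgroup only if $p+1$ divides $8$ (see Section~\ref{appendix}), so $p=7$.
\end{proof}

\section{The Wild Case}\label{wild}

In this section $p=2$ or $p=3$. Let $b=12/(p-1)$ be the order of the stabilizer in $G$ of a supersingular point, so that $\nu(S)=1/b$.

\begin{theorem}\label{wildthm}
If $\Aut(X)\ne G$, then $p=3$ and $\Gamma$ is $\Gamma(7)$, $\Gamma(11)$ or $\Phi_4$.
\end{theorem}

\begin{proof}
We assume that $(p,\Gamma)$ is none of these three pairs. As $\PSL_2(7)$ and $\PSL_2(11)$ are simple, we then have $N\notin\{7,11\}$ if $p=3$.

Suppose first that $c<24$. By Lemma~\ref{few}, $X$ is a cyclic cover of degree $d$ of a projective line with coordinate $x$, totally ramified at the cusps and unramified elsewhere, and $(c,d)$ is $(6,2)$, $(12,2)$, $(12,3)$ or $(12,4)$. Let $w\in\Aut(X)$. The field $k(x,w^*x)$ has the same degree $i\le d$ over $k(x)$ and over $k(w^*x)$, and its genus is $(i-1)(c-2)/2$. By the Castelnuovo--Severi inequality this genus is at most $(i-1)^2$. As $c>2d$, we get $i=1$. So $\Aut(X)$ preserves $k(x)$ and hence $C$. Proposition~\ref{index}(c) below shows that $\Aut(X)=G$.

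Now let $c\ge24$. Proposition~\ref{hodge}(a) gives
\[|\Fix(F)|\le(p+1)^2+\frac{pn}6-pc<n,\]
so $\Fix(F)$ is $S$ or $S\cup C$. In the second case $N\mid p^2-1$ by Proposition~\ref{frob}, so $p=3$ and $n=8c$. The inequality then reads $n/6+c\le16+n/2-3c$, that is, $c\le12$. Hence $\Fix(F)=S$.

If $Z\ne G$, then for $A=Z$ we have $\Omega=S$ and $h\mid p^2-1$. This contradicts Proposition~\ref{index}(a). So $Z=G$ and $J=[\Aut(X):G]$. Suppose that $J>1$. By (\ref{tau}) and Proposition~\ref{index}(b) we have
\[\tau\ge\frac{g+6}4,\ \ J\ge20\quad\text{if }p=2,\qquad\quad
\tau\ge\frac{g+6}3,\ \ J\ge12\quad\text{if }p=3.\]
Proposition~\ref{hodge}(c) then gives $g^2-16g+180\le0$ or $g^2+15g+144\le0$, respectively. Both are impossible.
\end{proof}

\begin{prop}\label{index}
Let $G\subsetneq A\subseteq\Aut(X)$.
\begin{enumerate}
\item[(a)] If $\Omega=S$ and $h\mid p^2-1$, then $p=3$, $h=8$ and $N\in\{7,11\}$.
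\item[(b)] We have $m\ge20$ if $p=2$, and $m\ge12$ if $p=3$.
\item[(c)] The set $C$ is not $A$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
We have $S\subseteq\Omega$, and we take for $I$ the stabilizer of a point $P\in S$. It contains the stabilizer $G_P$, whose first ramification group is non-trivial and whose second is trivial. So $I_1\ne I_2$, and by Lemma~\ref{local}
\begin{equation}\label{hq}
h\ \text{ divides }\ |I_1/I_2|-1 .
\end{equation}
Moreover $3\mid h$ and $4\mid q$ if $p=2$, while $2\mid h$ and $3\mid q$ if $p=3$.

(a) Here $N\mid e$ and $m=hq/b$. Multiplying the second equation in (\ref{key}) by $bN$ gives
\[\frac{hq}{e/N}=N\Bigl(\sigma-1-\frac b6\Bigr)+b .\]
The right-hand side is an integer and $e/N$ is prime to $p$. So $h'=hN/e$ is a divisor of $h$, and
\begin{equation}\label{hprime}
h'q-b=N\Bigl(\sigma-1-\frac b6\Bigr)\ge N\Bigl(q-2-\frac b6\Bigr).
\end{equation}
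If $p=2$, then $h=3$, and we get $3(q-4)\ge N(q-4)$. Hence $q=4$ and $m=1$, which is excluded.

So $p=3$, and (\ref{hprime}) reads $h'q-6=N(\sigma-2)\ge N(q-3)$. If $q=3$, then $h=2$ by (\ref{hq}), and again $m=1$. Thus $q\ge9$. As $4q-6<7(q-3)$, we must have $h'=h=8$. If $q=9$, then $I_2=1$ by (\ref{hq}), so $\sigma=8$ and $N=11$. If $q\ge27$, then $8q-6<9(q-3)$, so $N\le8$. Since $N$ divides $8q-6$, we get $N=7$.

(b) Suppose the contrary. As $hq=m/\nu\le bm$, we have $hq<240$ if $p=2$, and $hq<72$ if $p=3$. By (\ref{hq}) we have $h<q$. If $p=2$, this leaves $h\in\{3,9,15\}$; but $h=9$ requires $q\ge64$ and $h=15$ requires $q\ge16$, so $h=3$. If $p=3$, it leaves $h\in\{2,4\}$.

In either case $h$ divides $p^2-1$ and $h\le4$. Hence $C\not\subseteq\Omega$ and $N\mid e$, and (a) shows that $\Omega\ne S$. So $\Omega$ is the union of $S$ and $a\ge1$ free $G$-orbits, and
\[m=[I:G_P]\,(ab+1).\]
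Our bound on $m$ forces $I=G_P$, $a=1$ and $m=b+1$. Then $\sigma-1=b/6$, and (\ref{key}) gives $m/e=b/6+1/N$. Thus $m\ge Nb/6+1>b+1$, a contradiction.

(c) Suppose that $C$ is $A$-stable. Then it is the tame non-free orbit, so $m/e=1/N$ and $(\sigma-1)\nu=1/6$. As $\nu\ge1/b$ and $\sigma-1\ge q-2\ge b/6$, these inequalities are equalities. By (\ref{hq}) we obtain $hq\le q(q-1)=b$, so $m=1$, a contradiction.
\end{proof}

\section{Appendix}\label{appendix}

This appendix proves the facts on normal congruence subgroups used above and shows that all entries of the table in Theorem~\ref{main} occur. Let $H$ be the preimage of $\Gamma/\Gamma(N)$ in $\SL_2(\ZZ/N)$.

\begin{lemma}\label{etale}
The map $X(N)\to X$ is \'etale.
\end{lemma}

\begin{proof}
The stabilizers of the cusps of $X(N)$ are the conjugates of $\langle T\rangle$. They meet $\Gamma/\Gamma(N)$ trivially because $T$ has order $N$ in $G$.

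Suppose that the map is ramified at $(E,P_1,P_2)$. Then $H$ contains the matrix of an automorphism $\alpha$ of $E$ of order $3$ or $4$. Since $\ZZ[\alpha]$ is a maximal order, $E[N]$ is free of rank one over $\ZZ[\alpha]/N$. So this matrix is conjugate under $\GL_2(\ZZ/N)$ to the companion matrix of $\alpha$. Up to sign, the latter is conjugate to the reduction of a generator of one of the free factors of $\PSL_2(\ZZ)=\ZZ/2*\ZZ/3$. A normal subgroup containing such a generator has index at most $3$. Hence $n\le3$, contradicting $N\ge7$.
\end{proof}

For $M=3,4,5$, the curve $X(M)$ has genus $0$ and has $c_M=4,6,12$ cusps. The group $\Gamma(M)$ has index $Mc_M$. It is generated by $c_M$ conjugates of $T^M$, one for each cusp, subject to the single relation that their product is $1$. For $d\mid c_M$ we define $\Gamma_{M,d}$ as the kernel of the homomorphism $\Gamma(M)\to\ZZ/d$ sending every conjugate of $T^M$ to $1$. It is normal in $\PSL_2(\ZZ)$, and $T$ has order $Md$ modulo $\Gamma_{M,d}$.

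The groups $\Gamma_{4,d}$ and $\Gamma_{5,d}$ are congruence subgroups. To see this, regard $\Gamma(M)$ as the principal congruence subgroup of $\SL_2(\ZZ)$. The abelianization map $\SL_2(\ZZ)\to\ZZ/12$, $T\mapsto1$, factors through $\SL_2(\ZZ/12)$. Its restrictions to $\Gamma(5)$ and $\Gamma(4)$ have kernels $\Gamma_{5,12}$ and $\Gamma_{4,3}$. The group $\Gamma_{4,2}$ is the kernel of
\[1+4\begin{pmatrix}u&v\\w&*\end{pmatrix}\mapsto u+v+w\bmod2,\]
because on a conjugate of $T^4$ this takes the value $r^2+rs+s^2\equiv1$ with $r,s$ coprime. The other groups contain $\Gamma_{5,12}$ or $\Gamma_{4,2}\cap\Gamma_{4,3}$.

The group $\Gamma(2)$ is free of rank $2$, and we define $\Phi_d$ as the kernel of its abelianization modulo $d$. It is normal of index $6d^2$ in $\PSL_2(\ZZ)$, and $T$ has order $2d$ modulo $\Phi_d$. It is a congruence subgroup if and only if $d\mid8$, see \cite{PS}.

\begin{lemma}\label{cyclic}
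Let $M\in\{3,4,5\}$. If $\Gamma\subseteq\Gamma(M)$ and $c=c_M$, then $d=N/M$ divides $c_M$ and $\Gamma=\Gamma_{M,d}$.
\end{lemma}

\begin{proof}
The group $\Gamma(M)/\Gamma$ has order $Nc/(Mc_M)=d$, so it is generated by $T^M$. It is normal in $G$ and centralized by $T$. It is therefore centralized by all conjugates of $T$, and so it is central. Thus all conjugates of $T^M$ have the same image in it, and the relation in $\Gamma(M)$ gives $d\mid c_M$.
\end{proof}

\begin{lemma}\label{few}
If $6\nmid N$ and $c<24$, then $\Gamma$ is one of $\Gamma_{4,2}$, $\Gamma_{5,2}$, $\Gamma_{5,3}$, $\Gamma_{5,4}$, $\Phi_4$.
\end{lemma}

\begin{proof}
Suppose first that a prime $\ell\ge5$ divides $N$. Let $L=\SL_2(\ZZ/\ell^a)$ be the corresponding direct factor of $\SL_2(\ZZ/N)$. The group $L$ is perfect, and its image in $G$ is non-trivial because $\ell$ divides the order of $T$. If $H$ had non-central image in $\SL_2(\FF_\ell)$, then $[H,L]\subseteq H\cap L$ would map onto $\SL_2(\FF_\ell)$. The image of $L$ in $G$ would then be a perfect $\ell$-group, hence trivial. So $\Gamma\subseteq\Gamma(\ell)$, and the number $(\ell^2-1)/2$ of cusps of $X(\ell)$ divides $c$. Thus $\ell=5$ and $c=12$. Lemma~\ref{cyclic} gives $\Gamma=\Gamma_{5,d}$ with $d\in\{2,3,4\}$.

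Otherwise $N$ is a power of $2$ or of $3$. We know that $n=Nc$ divides $|\SL_2(\ZZ/N)|/2$ and that $c(N-6)=12(g-1)$. Hence $c\in\{6,12\}$ in the first case and $c\in\{4,12\}$ in the second. Let $K\subseteq\langle T\rangle$ be the kernel of the action of $G$ on $C$, and put $M=N/|K|$. The cyclic group $\langle T\rangle/K$ has prime power order, acts faithfully on $C$ and has a fixed point. So $M<c$. The group $G/K$ has order $Mc$ and, by Wohlfahrt's theorem, is a quotient of $\SL_2(\ZZ/M)/\{\pm1\}$.

If $M\le4$, comparing orders shows that $(M,c)$ is $(3,4)$ or $(4,6)$ and that $\Gamma\subseteq\Gamma(M)$. As $N\ge7$ is a prime power, Lemma~\ref{cyclic} leaves only $\Gamma=\Gamma_{4,2}$.

Otherwise $c=12$ and $M\in\{8,9\}$. If $M=9$, the kernel of $\SL_2(\ZZ/9)/\{\pm1\}\to G/K$ has order $3$. As $A_4$ has no normal subgroup of order $3$, this kernel lies in $\Gamma(3)/\Gamma(9)\cong\mathfrak{sl}_2(\FF_3)$. This is impossible, since $\mathfrak{sl}_2(\FF_3)$ is an irreducible module.

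So $M=8$, and the kernel of $\SL_2(\ZZ/8)/\{\pm1\}\to G/K$ has order $2$. It is central, hence generated by the scalar $3$. Therefore the image of ${\rm diag}(3,3^{-1})\in\SL_2(\ZZ/N)$ in $G$ lies in $K$ and commutes with $T$. This matrix conjugates $T$ to $T^9$, so $N=8$ and $K=1$. This determines $\Gamma$. Since $\Phi_4$ is a normal congruence subgroup with $N=8$ and $c=12$, we get $\Gamma=\Phi_4$.
\end{proof}

\begin{prop}\label{occur}
For each of the twelve pairs in Theorem~\ref{main}, the curve $X$ and the group $\Aut(X)$ are as listed there.
\end{prop}

\begin{proof}
For $X(7)$ see \cite{Elk}, and for $X(11)$ see \cite{Adl} and \cite{Raj}.

If $\Gamma=\Phi_{p+1}$, then $X$ is a $(\ZZ/(p+1))^2$-cover of $X(2)\cong\PP^1$ branched only at the three cusps. It is therefore the Fermat curve of degree $p+1$, which is the Hermitian curve and has automorphism group $\PGU_3(p)$.

Finally let $\Gamma=\Gamma_{M,d}$ with $(M,p)=(4,5)$ or $(5,11)$. The group $S_4$ or $A_5$ acting on $X(M)\cong\PP^1$ is unique up to conjugacy in $\PGL_2(k)$, so we may assume that it lies in $\PGL_2(p)$. The cusps form its only orbit with at most $p+1$ points. They are therefore the points of $\PP^1(\FF_p)$. The cover $X\to X(M)$ is cyclic of degree $d$, totally ramified at the cusps and unramified elsewhere. Its Galois group is central in $G$ and so acts by the same character on the tangent spaces at all cusps. By Kummer theory, $X$ is given by $y^d=x^p-x$. Its automorphism group is given by Stichtenoth's theorem \cite[Part~II]{Sti}, as stated before Proposition~\ref{special}.
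\end{proof}

\end{document}
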